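\documentclass[11pt]{report}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\G}{\Gamma}
\newcommand{\up}{\upsilon}
\newcommand{\m}{\mathcal{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\pagenumbering{roman}

\begin{center}
\textbf{Abstract}\\[1em]
\textbf{A SHORT PROOF OF THE CLASSIFICATION OF}\\
\textbf{VECTOR-VALUED MODULAR FORMS}\\
\textbf{OF DIMENSION LESS THAN SIX}
\end{center}\medskip

\noindent Marks classified the modules of holomorphic vector-valued modular forms, of any real
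weight, attached to irreducible $T$-unitarizable representations of $SL(2,\bb{Z})$ of dimension
$d\leq5$. We give a short proof which starts from the classical theory of scalar forms. A free
basis is selected by evaluating forms at $z=i$. An average over six consecutive weights then shows,
for all $d\leq5$ at once, that each space of vector-valued forms has the same dimension as the space
of scalar forms containing its Wronskians. The Hilbert-Poincar\'e series and Marks's explicit bases
follow from this formula. We use no classification of representations, Riemann-Roch theorem or
duality, and we do not need Marks's auxiliary hypothesis that the representation is $T$-determined.

\tableofcontents

\chapter{Introduction}
\pagenumbering{arabic}

A vector-valued modular form is a column of holomorphic functions on the upper half-plane which
behaves like a classical modular form, except that $\G=SL(2,\bb{Z})$ mixes the components according
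to a representation $\rho$. For a fixed $\rho$ and multiplier system $\up$, the forms of all weights
make up a graded module $\h(\rho,\up)$ over the ring $\m=\bb{C}[E_4,E_6]$ of scalar forms. It is also
a module over the ring $\R$ obtained by adjoining the modular derivative $D$ to $\m$.\medskip

Knopp and Mason \cite{KM} constructed such forms by Poincar\'e series. Mason introduced the modular
Wronskian \cite{M1} and described the module in dimension two \cite{M2}. In his dissertation
\cite{Ma1}, Marks considered arbitrary $\up$ and irreducible $\rho$ of dimension $d\leq5$ which are
\emph{$T$-unitarizable}, meaning that the translation $z\mapsto z+1$ acts by a conjugate of a unitary
matrix. His classification consists of the following statements.
\begin{enumerate}
\item The $\m$-module $\h(\rho,\up)$ is free of rank $d$.
\item Its lowest weight and Hilbert-Poincar\'e series are given by explicit formulas. There is one
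case for each $d\leq3$, there are two for $d=4$, and there are five for $d=5$.
\item In each case a basis can be written down from the solutions of one modular linear differential
equation with prescribed indicial roots.
\item For each $d$, exactly one of the cases gives a cyclic $\R$-module.
\end{enumerate}
The proof in \cite{Ma1} goes case by case. It uses the Tuba-Wenzl classification of representations
\cite{TW} and, in two cases, the free module theorem of Marks and Mason \cite{MM}. It also assumes
that $\rho$ is \emph{$T$-determined}, a restriction which the published version \cite{Ma2} retains
for the explicit results in dimensions four and five.\medskip

Later work gave other routes to these results.
\begin{enumerate}
\item Gannon \cite[Secs.\ 4.2--4.3]{G} finds the generator weights for $d<6$, within a general theory
founded on the Riemann-Hilbert problem and an index formula.
\item Franc and Mason \cite[Sec.\ 2]{FM} find them from the vector bundles of Candelori and Franc
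\cite{CF}. They use the splitting of these bundles, their Euler characteristics, Serre duality, the
Wronskian, and \cite{TW}.
\item Li, Wang and Zhang \cite{LWZ} prove freeness and a formula for the sum of the generator weights
directly, for integral weight and $\rho(T)$ of finite order, quoting the convergence and Fourier
expansion of Poincar\'e series. They treat irreducible $\rho$ with $d\leq3$ one dimension at a time,
and refer to \cite{G} for the full range $d<6$.
\end{enumerate}
The first two approaches also apply when $\rho(T)$ is not unitarizable, a case we do not
consider.\medskip

Our purpose is to prove all four of Marks's statements, without the $T$-determined hypothesis, from
textbook facts about scalar forms. Let $\lambda$ be the sum of the exponents at the cusp. We show
that for every weight $k$ of the correct parity,
\begin{equation}\label{eq:intro}
\dim\h(k,\rho,\up)=\dim\m_{d(k+d-1)-12\lambda}.
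\end{equation}
Evaluation at $z=i$ produces a free basis, and a trace shows that its weights add up to $12\lambda$
(Proposition~\ref{prop:free}). The Wronskian gives the inequality $\leq$ in \eqref{eq:intro}. For
large $k$ the difference of the two sides is periodic, and its mean involves the generator weights
only through their sum. When $d\leq5$ the mean cannot be positive, so equality holds
(Theorem~\ref{thm:dim}). Thus no possible weight distributions have to be listed or excluded. The
second and fourth statements are Corollary~\ref{cor:hp}, and the third is Theorems~\ref{thm:mlde}
and~\ref{thm:bases}.\medskip

The simplifications offered here are this averaging argument and the construction of the basis, which
gives freeness and the upper bound on the rank together. Several ingredients are borrowed, although
we prove them all. The Poincar\'e series are those of \cite{KM}, and letting their weight tend to
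infinity, instead of computing their Fourier coefficients, is a device found in \cite{KST}. Choosing
generators in order of weight and dividing by scalar forms goes back to \cite[\S8]{EZ} and \cite{MM}.
The link between generator weights modulo 4 and the elliptic element of order 4 appears in
\cite{B,G}. The weight sum is in \cite{G,CF}, and the observation from which we derive it, that the
matrix of $D$ has zero diagonal, is used for the same purpose in \cite{LWZ}. The Wronskian bound on
dimensions and the bases of Theorem~\ref{thm:bases} are those of \cite{Ma1}, and the passage from the
Wronskian to a differential equation is due to Mason \cite{M1}.

\section{Notation}

A point of the upper half-plane $\bb{H}$ is written $z=x+iy$, and $q^r=e^{2\pi irz}$ for real $r$.
We use the same notation when $r$ is a real diagonal matrix. The group $\G$ is generated by
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
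The lower row of $\gamma\in\G$ is denoted by $(c,c')$, as the letter $d$ is reserved for dimension.
Throughout, $\rho:\G\rightarrow GL(d,\bb{C})$ is irreducible and $T$-unitarizable. The condition
$d\leq5$ is imposed only in Chapter~\ref{ch:six}.

\chapter{Background}

\section{Scalar modular forms}

We use the following classical facts \cite{R,Se}. The ring of holomorphic modular forms for $\G$ is
the polynomial ring $\m=\bigoplus_u\m_u=\bb{C}[E_4,E_6]$, where the Eisenstein series $E_u$ has
constant term 1. In particular $\m_2=0$. The zeros of $E_6$ are simple and form the orbit of $i$,
while $E_4(i)\neq0$. A form which is $O(q^n)$ is divisible in $\m$ by $\Delta^n$, where
$\Delta=(E_4^3-E_6^2)/1728=q+\cdots$ has no zeros in $\bb{H}$.

Define a function $\eps$ of period 12 on the even integers by
\begin{equation}\label{eq:eps}
\begin{array}{c|rrrrrr}
u\bmod12&0&2&4&6&8&10\\ \hline
\eps(u)&12&-2&8&6&4&2
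\end{array}
\end{equation}
and put $\beta(u)=(u+\eps(u))/12$. The usual dimension formula says that
\begin{equation}\label{eq:dimM}
\dim\m_u=\max\{\beta(u),0\}
\end{equation}
for every even integer $u$. Note that $\beta(u)\geq0$ for $u\geq0$.

Finally, a holomorphic scalar form $f$ of negative real weight $u$, with multiplier of absolute
value 1, is zero. Indeed $y^{u/2}|f|$ is $\G$-invariant and bounded on the fundamental domain, so the
integrals giving the Fourier coefficients of $f$ tend to 0 with $y$.

\section{Multiplier systems and vector-valued modular forms}

Fix a \textbf{multiplier system} $\up$ of real weight $m$. This is a function on $\G$, of absolute
value 1, such that $\up(\gamma)(cz+c')^m$ is a cocycle, powers being taken on the principal branch.
For $k\in m+\bb{Z}$ the matrices
$$J_k(\gamma,z)=\up(\gamma)(cz+c')^k\rho(\gamma)$$
then satisfy $J_k(\gamma\sigma,z)=J_k(\gamma,\sigma z)J_k(\sigma,z)$. A \textbf{vector-valued modular
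form} of weight $k$ is a holomorphic map $F:\bb{H}\rightarrow\bb{C}^d$, bounded by a power of $y$ for
large $y$, such that
$$F(\gamma z)=J_k(\gamma,z)F(z)\qquad(\gamma\in\G).$$
We write $\h(k)=\h(k,\rho,\up)$ for the space of these forms, and $\h=\h(\rho,\up)=\bigoplus_k\h(k)$.

By Schur's lemma $\rho(-I)=\pm I$. So $J_k(-I,z)$ is a constant scalar matrix. Its square is $I$, and
it changes sign when $k$ increases by 1. Hence
$$K=\{k\in m+\bb{Z}\mid J_k(-I,z)=I\}$$
is a coset of $2\bb{Z}$, and $\h(k)=0$ for $k\notin K$. From now on, weights of vector-valued forms
lie in $K$.

Conjugating $\rho$ replaces $\h$ by an isomorphic module, so we may assume that
$$\up(T)\rho(T)=e^{2\pi i\Lambda},\qquad\Lambda=\diag(\lambda_1,\dots,\lambda_d),\qquad
0\leq\lambda_j<1.$$
Put $\lambda=\lambda_1+\cdots+\lambda_d$. If $F\in\h(k)$, then $q^{-\Lambda}F$ has period 1, and the
growth condition says exactly that it is a power series in $q$. Its constant term
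$$a(F)=(a_1(F),\dots,a_d(F))^t=\int_{2i}^{2i+1}q^{-\Lambda}F(z)\,dz$$
will be called the \textbf{leading vector} of $F$. It may be zero.

\section{Poincar\'e series}

The next Lemma is the only existence result we need.

\begin{lem}\label{lem:span}
The leading vectors of the forms in $\h$ span $\bb{C}^d$.
\end{lem}

\begin{proof}
Let $B=2^A\geq1$ be the operator norm of $\rho(S)$. If $\gamma$ has $c\neq0$, then for a suitable $n$
the lower left entry $cn+c'$ of $\gamma T^nS$ has absolute value at most $|c|/2$. At most
$1+\log_2|c|$ such steps lead to an element of $\G_\infty=\{\pm T^n\}$, on which $\rho$ is unitary.
Therefore $\|\rho(\gamma)^{-1}\|\leq B|c|^A$.

Fix a unit vector $v$ and put $\phi(z)=q^\Lambda v$, so that $\|\phi\|\leq1$ on $\bb{H}$. For $k\in K$
the terms of
$$P_k(z)=\sum_{\gamma\in\G_\infty\backslash\G}J_k(\gamma,z)^{-1}\phi(\gamma z)$$
are well defined. Since $|c|y\leq|cz+c'|$, a term with $c\neq0$ has norm at most
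$By^{-A}|cz+c'|^{A-k}$. So for $k\geq A+3$ the series converges absolutely and locally uniformly, and
the cocycle identity shows that it transforms with weight $k$. If $y\geq2$, then $|cz+c'|\geq2$ for
$c\neq0$, whence
$$\|P_k(z)-\phi(z)\|\leq B\,2^{3-k}\sum_{c\geq1,\ c'\in\bb{Z}}|cz+c'|^{-3}\leq C\,2^{-k}$$
with $C$ independent of $z$ and $k$. Thus $P_k\in\h(k)$, and $a(P_k)\rightarrow v$ as
$k\rightarrow\infty$. A subspace of $\bb{C}^d$ is closed, so the span of the leading vectors contains
$v$.
\end{proof}

\chapter{The Modular Derivative and the Module Structure}

\section{The modular derivative}

The \textbf{modular derivative} of $F\in\h(k)$ is
$$DF=\frac{1}{2\pi i}\frac{dF}{dz}-\frac{k}{12}E_2F,\qquad E_2=1-24q-\cdots.$$
Differentiating the transformation law of $F$ and using
$E_2(\gamma z)=(cz+c')^2E_2(z)+\frac{12c}{2\pi i}(cz+c')$ gives $DF\in\h(k+2)$. From the
$q$-expansion,
\begin{equation}\label{eq:leadD}
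a(DF)=\Big(\Lambda-\frac{k}{12}\Big)a(F).
\end{equation}
The operator $D$ obeys the Leibniz rule, so $\h$ is a graded module over the skew polynomial ring
$\R=\m[D]$.

\begin{lem}\label{lem:wr}
If $0\neq F\in\h(k)$, then $\det(F,DF,\dots,D^{d-1}F)$ is not identically zero, and $k\geq1-d$.
\end{lem}

\begin{proof}
The values of $F$ span a nonzero $\rho$-invariant subspace, which must be $\bb{C}^d$. So the
components of $F$ are linearly independent holomorphic functions, and their ordinary Wronskian is not
zero. By column operations, our determinant is a nonzero constant multiple of that Wronskian. It is a
holomorphic scalar form of weight $d(k+d-1)$, and its multiplier $\up^d\det\rho$ has absolute value 1
because $\det\rho(S)$ and $\det\rho(T)$ do. Hence $d(k+d-1)\geq0$.
\end{proof}

\section{A free basis and the sum of its weights}

\begin{prop}\label{prop:free}
The $\m$-module $\h$ has a basis $F_1,\dots,F_d$ with $F_j\in\h(k_j)$. The matrix
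$L=(a(F_1),\dots,a(F_d))$ is invertible, and
\begin{equation}\label{eq:sum}
k_1+\cdots+k_d=12\lambda.
\end{equation}
\end{prop}

\begin{proof}
Weights are bounded below, by Lemma~\ref{lem:wr}. Choose $F_1,F_2,\dots$ in turn, taking $F_j$ of
least weight $k_j$ among the forms whose value at $i$ lies outside the span of
$F_1(i),\dots,F_{j-1}(i)$. The process stops after at most $d$ steps. The chosen forms have
independent values at $i$, hence at all nearby points, so they are independent over $\m$.

We show by induction on $k$ that they generate every $F\in\h(k)$. By the minimality of the weights,
$$F(i)=\sum_{k_j\leq k}c_jF_j(i),\qquad c_j\in\bb{C}.$$
As $S$ fixes $i$, the matrix $J_k(S,i)=i^{k-k_j}J_{k_j}(S,i)$ fixes $F(i)$ and multiplies $F_j(i)$ by
$i^{k-k_j}$. So $c_j=0$ unless $4\mid k-k_j$, and we may form
$$F-\sum_{c_j\neq0}c_j\left(\frac{E_4}{E_4(i)}\right)^{(k-k_j)/4}F_j\in\h(k).$$
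This form vanishes at $i$, hence on the orbit of $i$. It is therefore $E_6$ times an element of
$\h(k-6)$, which completes the induction.

It follows that the $a(F_j)$ span all leading vectors. By Lemma~\ref{lem:span} there are exactly $d$
of them, and $L$ is invertible.

Finally, write $DF_j=\sum_rg_{rj}F_r$ with $g_{rj}\in\m_{k_j+2-k_r}$, and let $Q$ be the matrix of
constant terms of the $g_{rj}$. Its diagonal is zero, because $\m_2=0$. By \eqref{eq:leadD},
$$L^{-1}\Lambda L-\tfrac{1}{12}\diag(k_1,\dots,k_d)=Q.$$
Taking traces gives \eqref{eq:sum}.
\end{proof}

\section{The modular Wronskian}

For forms $G_1,\dots,G_d$ in $\h$, put
$$[G_1,\dots,G_d]=\frac{\det(G_1,\dots,G_d)}{\det(F_1,\dots,F_d)}.$$
This is the determinant of the coordinates of the $G_r$ in the basis just constructed, so it lies in
$\m$. In particular, a nonzero $F\in\h(k)$ has a nonzero (normalized) \textbf{modular Wronskian}
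$$W(F)=[F,DF,\dots,D^{d-1}F]\in\m_{w(k)},$$
whose weight is the even integer
\begin{equation}\label{eq:w}
w(k)=d(d-1)+\sum_{j=1}^d(k-k_j)=d(k+d-1)-12\lambda.
\end{equation}

Let $\n=(n_1,\dots,n_d)$ be a tuple of nonnegative integers, with sum $|\n|$. Denote by $\h_\n(k)$
the space of forms in $\h(k)$ whose $j$th component is $O(q^{\lambda_j+n_j})$ for each $j$. It is cut
out by $|\n|$ linear conditions, and $\h_\n=\bigoplus_k\h_\n(k)$ is an $\R$-submodule of $\h$. Since
$\det(F_1,\dots,F_d)=q^\lambda(\det L+O(q))$ and $\det L\neq0$, we have
\begin{equation}\label{eq:div}
G_1,\dots,G_d\in\h_\n\quad\Longrightarrow\quad[G_1,\dots,G_d]\in\Delta^{|\n|}\m.
\end{equation}

\begin{lem}\label{lem:bound}
For all $k\in K$ and all $\n$, we have $\dim\h_\n(k)\leq\dim\m_{w(k)-12|\n|}$.
\end{lem}

\begin{proof}
Suppose $\dim\h_\n(k)=h\geq1$. Imposing $h-1$ further conditions on the first component, we find a
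nonzero $F\in\h_{\n+(h-1,0,\dots,0)}(k)$. By \eqref{eq:div}, $W(F)=\Delta^{|\n|+h-1}g$ with
$0\neq g\in\m$. The $h$ forms $\Delta^sE_4^{3(h-1-s)}g$, $0\leq s<h$, have weight $w(k)-12|\n|$ and
distinct orders at the cusp.
\end{proof}

\chapter{Vector-Valued Modular Forms of Dimension Less Than Six}\label{ch:six}

We now assume that $d\leq5$.

\section{The dimension formula}

\begin{thm}\label{thm:dim}
For all $k\in K$ and all $\n$,
$$\dim\h_\n(k)=\dim\m_{w(k)-12|\n|}.$$
Moreover $w(k)$ is divisible by $\gcd(2d,12)$.
\end{thm}

\begin{proof}
For $k\in K$ put
$$\delta(k)=\beta(w(k))-\sum_{j=1}^d\beta(k-k_j).$$
By \eqref{eq:w},
$$12\,\delta(k)=d(d-1)+\eps(w(k))-\sum_{j=1}^d\eps(k-k_j),$$
so $\delta$ has period 12. For large $k$ we have $\delta(k)=\dim\m_{w(k)}-\dim\h(k)$, which is
nonnegative by Lemma~\ref{lem:bound}. Hence $\delta\geq0$ on all of $K$.

Now average over six consecutive elements of $K$. By \eqref{eq:eps}, each $\eps(k-k_j)$ has mean 5.
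If $\bar\eps$ denotes the mean of $\eps(w(k))$, then the mean of $12\delta$ is
\begin{equation}\label{eq:mean}
\bar\eps-d(6-d).
\end{equation}
Since $w(k+2)=w(k)+2d$, the residues of $w(k)$ modulo 12 run evenly through one of the sets below.
$$\begin{array}{c|c|c|c}
d&\text{residues of }w(k)&\bar\eps&d(6-d)\\ \hline
1,\,5&\{0,2,4,6,8,10\}&5&5\\
2,\,4&\{0,4,8\},\ \{2,6,10\}&8,\ 2&8\\
3&\{0,6\},\ \{2,8\},\ \{4,10\}&9,\ 1,\ 5&9
\end{array}$$
So \eqref{eq:mean} is never positive. As $\delta\geq0$, it follows that $\delta$ vanishes identically
and that the set which occurs is the one containing 0. The latter is the divisibility assertion. From
$\delta=0$ we obtain, for every $k\in K$,
$$\dim\h_\n(k)\geq\dim\h(k)-|\n|\geq\sum_{j=1}^d\beta(k-k_j)-|\n|=\beta(w(k)-12|\n|).$$
By \eqref{eq:dimM}, this gives the reverse of the inequality in Lemma~\ref{lem:bound}.
\end{proof}

\begin{rem}
For $d\geq6$ the number \eqref{eq:mean} is never zero: if $d=6$ it is a value of $\eps$, and if
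$d\geq7$ it is at least 5. So \eqref{eq:intro} holds in all weights only when $d\leq5$.
\end{rem}

The set $w(K)$ is a coset of $2d\bb{Z}$, and by the Theorem it contains a multiple of 12. Hence there
is a unique integer $N$ with $0\leq N<d/\gcd(d,6)$ and $12N\in w(K)$. Equivalently, $N$ is the unique
integer in this range for which
\begin{equation}\label{eq:kstar}
k_*=\frac{12(\lambda+N)}{d}+1-d
\end{equation}
belongs to $K$. In this notation,
\begin{equation}\label{eq:dims}
\dim\h(k_*+2s)=\dim\m_{12N+2ds}\qquad(s\in\bb{Z}).
\end{equation}

The integer $N$ labels the cases of \cite{Ma1}. If $d\leq3$, then $N=0$. If $d=4$, then $N$ is 0 or 1
according as $3\lambda-3$ or $3\lambda$ lies in $K$, which is decided by the sign $\rho(-I)$; these are
Marks's representations $\rho_0$ and $\rho_1$. If $d=5$, then $N$ is the unique element of
$\{0,\dots,4\}$ with $12(\lambda+N)/5\in m+\bb{Z}$, which is Marks's $N$.

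\section{The differential equation and the cyclic case}

Put $p_r(x)=\prod_{s=0}^{r-1}\big(x-\frac{k_*+2s}{12}\big)$, a monic polynomial of degree $r$. In
weight $k_*$, the operator $D^r$ sends a series $q^\mu(1+O(q))$ to $q^\mu(p_r(\mu)+O(q))$.

\begin{thm}\label{thm:mlde}
The numbers $\lambda_1,\dots,\lambda_d$ are distinct. Let $|\n|=N$ and put $\mu_j=\lambda_j+n_j$.
Then $\h_\n(k_*)$ is spanned by one nonzero form $F$, and the following hold.
\begin{enumerate}
\item[i)] The forms $F,DF,\dots,D^{d-1}F$ are an $\m$-basis of $\h_\n$.
\item[ii)] The components of $F$ have the form $b_jq^{\mu_j}(1+O(q))$ with $b_j\neq0$. They are a
fundamental system of solutions of the modular linear differential equation of weight $k_*$
\begin{equation}\label{eq:mlde}
D^df+\sum_{r=2}^d\alpha_rE_{2r}D^{d-r}f=0,
\end{equation}
whose constants $\alpha_r$ are determined by
\begin{equation}\label{eq:ind}
p_d(x)+\sum_{r=2}^d\alpha_rp_{d-r}(x)=\prod_{j=1}^d(x-\mu_j).
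\end{equation}
\end{enumerate}
In particular, if $N=0$, as is always the case for $d\leq3$, then $\h=\R F$ has the basis
$F,DF,\dots,D^{d-1}F$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:dim}, $\dim\h_\n(k_*)=\dim\m_0=1$. The Wronskian $W(F)$ has weight $12N$, so by
\eqref{eq:div} it is a nonzero constant times $\Delta^N$. For any form $Z\in\h_\n$, Cramer's rule gives
$$Z=\sum_{r=0}^{d-1}\frac{[F,\dots,Z,\dots,D^{d-1}F]}{W(F)}\,D^rF,$$
where $Z$ replaces $D^rF$ in the bracket. The coefficients lie in $\m$ by \eqref{eq:div}, and this
proves i). Taking $Z=D^dF$ gives an equation of the shape \eqref{eq:mlde}, since $\m_2=0$ and
$\m_{2r}=\bb{C}E_{2r}$ for $2\leq r\leq5$. The $d$ independent components of $F$ satisfy it.

Let $b_j$ be the coefficient of $q^{\mu_j}$ in the $j$th component of $F$. The coefficient of
$q^{\lambda+N}$ in $\det(F,DF,\dots,D^{d-1}F)$ is
$$\det\big(b_jp_r(\mu_j)\big)=\prod_jb_j\prod_{j<l}(\mu_l-\mu_j).$$
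It is nonzero, because $W(F)$ has order exactly $N$ at the cusp. So the $b_j$ are nonzero and the
$\mu_j$ are distinct. By \eqref{eq:mlde} each $\mu_j$ is a root of the left side of \eqref{eq:ind},
which proves ii). Finally, since $N=0$ for $d\leq3$, we can choose $\n$ with any two prescribed entries
equal to zero. So the $\lambda_j$ are distinct.
\end{proof}

This makes every form in $\h$ explicit. The $\mu_j$ are incongruent modulo $\bb{Z}$, so
\eqref{eq:mlde} determines the Fourier coefficients of $F$ recursively from the $b_j$. After
conjugating $\rho$ by a diagonal matrix we may take all $b_j=1$. Now choose $n_j=1$ for $j\leq N$ and
$n_j=0$ for $j>N$. Then $\Delta\h\subseteq\h_\n$, and a form is divisible by $\Delta$ exactly when its
leading vector is zero. Writing $g(\infty)$ for the constant term of $g$, we obtain from i) that
\begin{equation}\label{eq:explicit}
\h(k)=\left\{\frac{1}{\Delta}\sum_{r=0}^{d-1}g_rD^rF\ \middle|\
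\begin{array}{l}g_r\in\m_{k+12-k_*-2r},\\[2pt]
\sum_rg_r(\infty)p_r(\lambda_j)=0\text{ for }j>N\end{array}\right\}.
\end{equation}

\section{Dimensions four and five}

It remains to write down bases when $N>0$. Let $\kappa$ be the lowest weight of $\h$, and put
$V_s=\h(\kappa+2s)$ and $h_s=\dim V_s$. Let $\pi_s$ be the number of $k_j$ equal to $\kappa+2s$.

\begin{lem}\label{lem:table}
For $N>0$ these numbers are as follows, and all later $\pi_s$ vanish.
$$\begin{array}{c|c|c|l|l}
(d,N)&\kappa&w(\kappa)&h_0,h_1,\dots&\pi_0,\pi_1,\dots\\ \hline
(4,1)&k_*-2&4&1,2,2&1,2,1\\
(5,1)&k_*&12&2,2,3&2,2,1\\
(5,2)&k_*-4&4&1,1,3,3&1,1,2,1\\
(5,3)&k_*-6&6&1,2,2,4&1,2,1,1\\
(5,4)&k_*-8&8&1,2,3&1,2,2
\end{array}$$
\end{lem}

\begin{proof}
Read $\kappa$ and the $h_s$ from \eqref{eq:dims}. For $s\leq3$, freeness gives
$h_s=\pi_s+\pi_{s-2}+\pi_{s-3}$, with $\pi_s=0$ for $s<0$. This yields the displayed $\pi_s$, which
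already add up to $d$.
\end{proof}

As $d\geq4$ and the $\lambda_j$ are distinct, we may number them so that
\begin{equation}\label{eq:number}
\lambda_1\neq\frac{\kappa}{12},\qquad\lambda_2\neq\frac{\kappa+2}{12},\qquad
\lambda_1+\lambda_2\neq\frac{\kappa+1}{6}.
\end{equation}
With this numbering, let $F$ be the form in \eqref{eq:explicit}. Theorem~\ref{thm:dim} shows that the
vanishing of any $r\leq h_s$ coordinates of the leading vector defines a subspace of codimension
exactly $r$ in $V_s$. We may therefore choose nonzero forms
$$\begin{array}{lll}
G\in V_0&\text{with }a_1(G)\neq0,&\\
X\in V_1&\text{with }a_1(X)=0&\text{(when }h_1=2),\\
Y\in V_2&\text{with }a_1(Y)=a_2(Y)=0&\text{(when }h_2=3).
\end{array}$$
For the same reason $a_2(X)\neq0$, and $a_2(G)\neq0$ when $h_0=1$. These forms are obtained from
\eqref{eq:explicit} by solving linear equations. They are unique up to scalars, except for $G$ in
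case $(5,1)$. We may take $X=F$ in case $(4,1)$ and $Y=F$ in case $(5,2)$.

\begin{thm}\label{thm:bases}
For $N>0$, the following forms are an $\m$-basis of $\h$.
$$\begin{array}{c|l}
(d,N)&\text{basis}\\ \hline
(4,1)&G,\ DG,\ X,\ D^2G\\
(5,1)&F,\ G,\ DF,\ DG,\ D^2F\\
(5,2)&G,\ DG,\ D^2G,\ Y,\ D^3G\\
(5,3)&G,\ DG,\ X,\ D^2G,\ D^3G\\
(5,4)&G,\ DG,\ X,\ DX,\ Y
\end{array}$$
\end{thm}

\begin{proof}
Any $d$ generators of a free $\m$-module of rank $d$ form a basis. So it suffices to find $h_s$
linearly independent elements of $V_s$ in the $\m$-span of the listed forms, for each $s$ with
$\pi_s\neq0$.

In case $(5,1)$, the forms $F,G$ are independent because $a_1(F)=0\neq a_1(G)$. So are $DF,DG$, since
$D$ is injective by Lemma~\ref{lem:wr}. So are $E_4F,E_4G,D^2F$, since otherwise $E_4$ would divide
$W(F)$, which is a nonzero constant times $\Delta$.

In the other cases $G$ spans $V_0$. By \eqref{eq:leadD} and \eqref{eq:number} we have
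$a_1(DG)\neq0$, so $V_1$ is spanned by $DG$ if $h_1=1$ and by $DG,X$ if $h_1=2$.

For $V_2$ in cases $(4,1)$ and $(5,3)$, use $E_4G,D^2G$, which are independent by Lemma~\ref{lem:wr}.
In case $(5,2)$ use $E_4G,D^2G,Y$, and in case $(5,4)$ use $E_4G,DX,Y$. These triples are independent
because $(a_1,a_2)$ vanishes on $Y$, while its determinant on the first two forms is, respectively,
$$a_1(G)a_2(G)(\lambda_2-\lambda_1)\Big(\lambda_1+\lambda_2-\frac{\kappa+1}{6}\Big)\neq0,\qquad
a_1(G)a_2(X)\Big(\lambda_2-\frac{\kappa+2}{12}\Big)\neq0.$$

For $V_3$ in case $(5,2)$, use $E_6G,E_4DG,D^3G$ and Lemma~\ref{lem:wr}. In case $(5,3)$, use
$E_6G,D^3G,E_4DG,E_4X$. Here $W(G)$ is a nonzero constant times $E_6$, so $G$ and $D^3G$ are independent
in $\h/E_4\h$ over $\m/E_4\m=\bb{C}[E_6]$. A linear relation among the four forms can therefore involve
only the last two, and these are independent.
\end{proof}

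\begin{cor}\label{cor:hp}
Let $\rho$ be irreducible and $T$-unitarizable of dimension $d\leq5$, let $\up$ be any multiplier
system, and let $N$ and $k_*$ be as in \eqref{eq:kstar}. Then $\h(\rho,\up)$ is free of rank $d$ over
$\m$, with Hilbert-Poincar\'e series
$$\sum_k\dim\h(k,\rho,\up)\,t^k=\frac{t^\kappa P(t)}{(1-t^4)(1-t^6)},$$
where the lowest weight $\kappa$ and the polynomial $P$ are as follows.
$$\begin{array}{c|c|l}
(d,N)&\kappa&P(t)\\ \hline
(d,0)&k_*&1+t^2+\cdots+t^{2(d-1)}\\
(4,1)&k_*-2&1+2t^2+t^4\\
(5,1)&k_*&2+2t^2+t^4\\
(5,2)&k_*-4&1+t^2+2t^4+t^6\\
(5,3)&k_*-6&1+2t^2+t^4+t^6\\
(5,4)&k_*-8&1+2t^2+2t^4
\end{array}$$
It is a cyclic $\R$-module if and only if $N=0$.
\end{cor}

\begin{proof}
Only the failure of cyclicity for $N>0$ remains to be shown. If $\h$ is cyclic, then by the graded
Nakayama lemma it has a homogeneous generator $Z$. It is then generated over $\m$ by
$Z,DZ,D^2Z,\dots$, which have distinct weights, so no coefficient of $P$ exceeds 1. By the table, this
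forces $N=0$.
\end{proof}

\end{document}
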